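# A short proof of the Kammeyer–Kionke theorem on profinitely isomorphic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kammeyer and Kionke proved that most higher rank simple Lie groups contain arbitrarily many cocompact lattices that are profinitely isomorphic but pairwise non-commensurable. Their proof uses six constructions and several local–global theorems. We obtain all the lattices from one formula, which twists a Cartan involution by a cocharacter. The only local–global theorem needed to construct the algebraic groups is the reciprocity law for a quadratic extension.

## 1. Introduction

Two groups are *commensurable* if they have isomorphic subgroups of finite index. We write $\widehat\Gamma$ for the profinite completion of $\Gamma$.

**Theorem A** ([KK1, Theorem 1.1]). *Let $G$ be a connected simple Lie group with finite centre and real rank at least two. Suppose that $G$ is*

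- *not a complex group of type $E_8$, $F_4$ or $G_2$;*
- *not a real or complex group of type $E_6$;*
- *not locally isomorphic to $\mathrm{SL}_{2m+1}(\mathbb R)$, $\mathrm{SL}_{2m+1}(\mathbb C)$ or $\mathrm{SL}_m(\mathbb H)$.*

*Then for every $n\ge2$ there are pairwise non-commensurable cocompact lattices $\Gamma_1,\dots,\Gamma_n\subset G$ with $\widehat\Gamma_1\cong\dots\cong\widehat\Gamma_n$.*

### Previous work

Superrigidity and the congruence subgroup property reduce the theorem to a construction problem. One needs non-isomorphic algebraic groups over a number field that have isomorphic groups of finite adelic points and the right archimedean completions. They must also be groups for which the congruence subgroup property is known.

Kammeyer and Kionke solve this problem separately for $\mathrm{SU}(r,s)$, for $\mathrm{SL}_{2m}$, for $\mathrm{SO}(r,s)$, for $\mathrm{SO}_8(\mathbb C)$, for the other real groups, and for the other complex groups. They remark that "there does not seem to be a uniform approach that would work in all cases". Their constructions use:

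- the existence theorems for hermitian and quadratic forms with prescribed local invariants;
- the Borel–Harder and Prasad–Rapinchuk theorems on groups with prescribed localisations;
- Kneser's computation of $p$-adic Galois cohomology, with a pigeonhole argument at one uncontrolled place;
- Tits' $p$-adic classification and the theory of hyperspecial subgroups.

I know of no other proof of the full theorem. Later work classifies profinite commensurability classes by adelic data [KK2], and determines by Galois cohomology when a group is characterised by its finite adelic points [BK]. Explicit pairs of profinitely isomorphic lattices in *different* real forms are constructed, type by type, in [DHZ].

### What is new

We give one global construction, which uses none of the four items above. Our groups are the fixed groups of the involutions
$$g\longmapsto\lambda(a)\,\theta(\bar g).$$
Here $\theta$ is a Cartan involution, $\lambda$ is a cocharacter inverted by $\theta$, and the bar is conjugation in a quadratic extension $E/F$. A one-line identity shows that the group depends on $a$ only modulo norms. The identity holds over any $\mathbb Q$-algebra, so over the adeles it gives the required isomorphisms at all places at once. The type of $G$ enters only in the choice of $\theta$ and $\lambda$, which takes three short calculations over $\mathbb R$ or $\mathbb Q_3$.

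We retain the classical theorems on arithmetic groups that [KK1] also quotes without proof, including the known cases of the congruence subgroup property. They are stated in Section 2. No lemma of [KK1] is used. An appendix, not needed for Theorem A, reproves the complementary theorem of [KK1] that the three complex exceptions are genuine.

**Credit.** The strategy of moving a local defect among the places of a field without automorphisms is that of [KK1]; see also [A, MS]. Our twist combines Borel's construction of cocompact lattices [B] with Weisfeiler's description of groups split by a quadratic extension ([W]; see also [CRR, Appendix 2]). The invariant used at the end of Section 5 is the Frobenius–Schur invariant, a special case of the Tits algebra.

## 2. Classical tools

Let $F$ be a number field with adele ring $\mathbb A$ and finite adele ring $\mathbb A_f$. Let $\mathbf G$ be a simply connected, absolutely almost simple $F$-group whose rank over some archimedean completion is at least two. Let $\Lambda\subset\mathbf G(F)$ be an arithmetic subgroup.

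**(T1) Arithmetic lattices.** The group $\Lambda$ is Zariski dense in $\mathbf G$ and discrete in $\prod_{v\mid\infty}\mathbf G(F_v)$. It is cocompact if one factor is compact [PR, Theorems 4.10 and 4.12].

**(T2) Superrigidity.** If $\Lambda$ is isomorphic to an arithmetic subgroup of a second such $F$-group $\mathbf G'$, then there are $\sigma\in\operatorname{Aut}(F)$ and an $F$-isogeny ${}^\sigma\mathbf G\to\mathbf G'$ [M, Theorem (C), p. 259]. The isogeny is an isomorphism because $\mathbf G'$ is simply connected.

**(T3) Strong approximation and the congruence subgroup property.** The natural map $\widehat\Lambda\to\mathbf G(\mathbb A_f)$ has open image [PR, Theorem 7.12]. Its kernel is finite if $\mathbf G$ is

- of type $B_m$ or $C_m$ with $m\ge2$, of type $D_m$ with $m\ge5$, or of type $E_7,E_8,F_4,G_2$; or
- the special unitary group of a hermitian form in at least four variables over a quadratic extension of $F$; or
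- the spin group of a quadratic form in at least eight variables.

See [PR, Theorems 9.23 and 9.24] and [K, 11.1], together with the fact that a central congruence kernel is finite [PrR, Theorem 2].

**(T4) Reciprocity.** Let $E/F$ be a quadratic extension. An idele $b$ of $F$ lies in $F^\times N_{E/F}(\mathbb A_E^\times)$ if and only if the number of places $v$ at which $b_v$ is not a norm from $E\otimes_FF_v$ is even [T, §§5–6].

## 3. The twist

A *seed* consists of:

- a simply connected, absolutely almost simple $\mathbb Q$-group $\mathbf H$ with Lie algebra $\mathfrak h$;
- an automorphism $\theta$ of $\mathfrak h$ that is a Cartan involution of $\mathfrak h\otimes\mathbb R$;
- a $\mathbb Q$-homomorphism $\lambda\colon\mathbb G_m\to\operatorname{Aut}(\mathfrak h)$ with $\theta\lambda(t)\theta=\lambda(t)^{-1}$.

Since $\mathbf H$ is simply connected, $\theta$ and $\lambda$ also act on $\mathbf H$.

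Let $R$ be a commutative $\mathbb Q$-algebra and let $d,a\in R^\times$. Put $R[\sqrt d]=R[X]/(X^2-d)$, and denote the automorphism $\sqrt d\mapsto-\sqrt d$ by a bar. Then
$$\sigma_a(g)=\lambda(a)\,\theta(\bar g)$$
is an involution of $\mathbf H(R[\sqrt d])$, because $\sigma_a^2=\lambda(a)\lambda(a)^{-1}$. Define
$$\mathbf H_{d,a}(R)=\{g\in\mathbf H(R[\sqrt d]):\sigma_a(g)=g\},$$
and use the same formula for $R$-algebras.

If $R$ is a field, Galois descent shows that $\mathbf H_{d,a}$ is an $R$-form of $\mathbf H$. Its Lie algebra is the fixed algebra of $\sigma_a$ in $\mathfrak h\otimes R[\sqrt d]$.

**Lemma 1.**

1. *Up to isomorphism, $\mathbf H_{d,a}$ depends on $d$ only modulo squares. If $d$ is a square, then $\mathbf H_{d,a}\cong\mathbf H$ over $R$.*
2. *For $z\in R[\sqrt d]^\times$, the map $\lambda(z)$ is an isomorphism $\mathbf H_{d,a}\to\mathbf H_{d,az\bar z}$.*
3. *The group $\mathbf H_{-1,1}(\mathbb R)$ is compact.*

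*Proof.* (1) Rescale $\sqrt d$. If $d$ is a square, then $R[\sqrt d]=R\times R$ and the bar swaps the factors. Projection to the first factor is the required isomorphism.

(2) Since $\theta$ inverts $\lambda$,
$$\lambda(z)\,\sigma_a\,\lambda(z)^{-1}=\sigma_{az\bar z}.$$

(3) If $\mathfrak k\oplus\mathfrak p$ is the Cartan decomposition for $\theta$, the fixed algebra of $\sigma_1$ is the compact form $\mathfrak k\oplus i\mathfrak p$. ∎

Write $\mathbb Q_\infty=\mathbb R$. For both $\ell=\infty$ and $\ell=3$, the extension $\mathbb Q_\ell(i)/\mathbb Q_\ell$ is quadratic and **$-3$ is not a norm**. Indeed, nonzero norms are positive in the first case and have even valuation in the second. We will compare the two $\mathbb Q$-groups
$$\mathbf H^+=\mathbf H_{-1,1},\qquad\mathbf H^-=\mathbf H_{-1,-3}.$$

**Proposition 2.** *Let $\mathfrak g$ be the Lie algebra of a group in Theorem A. There are a seed and an $\ell\in\{\infty,3\}$ with the following properties.*

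- *(a) The groups $\mathbf H^+$ and $\mathbf H^-$ are not isomorphic over $\mathbb Q_\ell$.*
- *(b) If $\ell=\infty$, then $\mathbf H^-(\mathbb R)$ has Lie algebra $\mathfrak g$. If $\ell=3$, then $\mathfrak g\cong\mathfrak h\otimes\mathbb R$ or $\mathfrak g\cong\mathfrak h\otimes\mathbb C$.*
- *(c) For every quadratic extension $F(\sqrt d)/F$ of number fields and every $a\in F^\times$, the group $\mathbf H_{d,a}$ is in the list in (T3).*

We prove this in Section 5, after deducing the theorem.

## 4. Proof of Theorem A

Fix $n$, and take a seed and $\ell$ from Proposition 2.

### Step 1: the fields

Put $N=n+3$. By weak approximation, choose a monic $f\in\mathbb Q[x]$ of degree $N$ that is close to
$$x^N-2\ \text{ over }\mathbb Q_2,\qquad (x-1)\cdots(x-N)\ \text{ over }\mathbb Q_3,\qquad x(x^{N-1}-5)\ \text{ over }\mathbb Q_5 .$$
Require also that $f$ has exactly two non-real roots if $\mathfrak g$ is complex, and none otherwise.

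By Krasner's lemma, $f$ has the same factorisation types as the three displayed polynomials. Hence $F=\mathbb Q[x]/(f)$ is a field, the prime $3$ splits completely in $F$, and $F$ has exactly one embedding into $\mathbb Q_5$. Since $\operatorname{Aut}(F)$ acts freely on such embeddings, $\operatorname{Aut}(F)=1$.

If $\ell=3$, single out an archimedean place $v_0$, taking the complex place if there is one. If $\ell=\infty$, then $F$ is totally real and we single out no place.

By weak approximation, choose $d\in F^\times$ such that $d$ is a square at $v_0$, while $-d$ is a square at all other archimedean places and at all places above $3$. Then $E=F(\sqrt d)$ is a quadratic extension of $F$.

### Step 2: the algebraic groups

Choose distinct places $w_0,w_1,\dots,w_n$ of $F$, with $w_0$ above $3$ and $w_1,\dots,w_n$ above $\ell$. For $1\le j\le n$, let $b_j$ be the idele equal to $-3$ at $w_0$ and $w_j$, and equal to $1$ elsewhere. It fails to be a local norm at exactly two places. By (T4),
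$$b_j=a_jz_j\bar z_j\qquad\text{for some }a_j\in F^\times,\ z_j\in\mathbb A_E^\times .$$
Define
$$\mathbf G_j=\mathbf H_{d,a_j}.$$

Apply Lemma 1(2) with $R=\mathbb A$. The topological automorphism $\lambda(z_j)$ of $\mathbf H(\mathbb A_E)$ restricts to an isomorphism
$$\mathbf G_j(\mathbb A)\cong\mathbf H_{d,b_j}(\mathbb A).$$
Its component at each place $v$ is an isomorphism of algebraic $F_v$-groups. Using Lemma 1 and Proposition 2, we read off three facts.

**(I) The group $\mathbf G_j(F_v)$ has Lie algebra $\mathfrak g$ at one archimedean place and is compact at all the others.** If $\ell=\infty$, the noncompact place is $w_j$, where $\mathbf G_j\cong\mathbf H^-$. If $\ell=3$, it is $v_0$, where $\mathbf G_j\cong\mathbf H$. At the other archimedean places, of which there is at least one, $\mathbf G_j\cong\mathbf H^+$.

**(II) The groups $\mathbf G_j$ are pairwise non-isomorphic over $F$.** At $w_j$ we have $\mathbf G_j\cong\mathbf H^-$, whereas $\mathbf G_k\cong\mathbf H^+$ for $k\ne j$.

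**(III) The topological groups $\mathbf G_j(\mathbb A_f)$ are all isomorphic.** Away from $w_1,\dots,w_n$, the idele $b_j$ does not depend on $j$. This settles the case $\ell=\infty$. If $\ell=3$, these $n$ places contribute the direct factor $\mathbf H^-(\mathbb Q_3)\times\mathbf H^+(\mathbb Q_3)^{n-1}$ for every $j$.

### Step 3: the lattices

Let $Z$ be the centre of $G$. By Selberg's lemma, choose a torsion-free arithmetic subgroup $\Lambda_j\subset\mathbf G_j(F)$, lying in the identity component at the noncompact place. By (I) and (T1), the adjoint representation embeds $\Lambda_j$ as a cocompact lattice in $\operatorname{Int}(\mathfrak g)=G/Z$. Its preimage $\Delta_j\subset G$ is a cocompact lattice.

The $\Delta_j$ are pairwise non-commensurable. To see this, let $\Delta'\subset\Delta_j$ have finite index. Its image in $\Lambda_j$ is Zariski dense and torsion-free, so it has trivial centre. Thus $\Delta'$ modulo its centre is an arithmetic subgroup of $\mathbf G_j$. If $\Delta_j$ and $\Delta_k$ are commensurable, (T2) and $\operatorname{Aut}(F)=1$ therefore give $\mathbf G_j\cong\mathbf G_k$. By (II), $j=k$.

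By (III), identify all the groups $\mathbf G_j(\mathbb A_f)$ with one group $\mathcal G$, and consider
$$\pi_j\colon\widehat\Delta_j\longrightarrow\widehat\Lambda_j\longrightarrow\mathcal G .$$
The first map is onto, and its kernel is the image of the finite group $Z$. By (T3) and Proposition 2(c), $\pi_j$ therefore has finite kernel and open image.

Choose an open subgroup $U_j\subset\widehat\Delta_j$ on which $\pi_j$ is injective, and put $U=\bigcap_j\pi_j(U_j)$. Then $U$ is open in $\mathcal G$, and $U_j\cap\pi_j^{-1}(U)$ is an open subgroup of $\widehat\Delta_j$ isomorphic to $U$. Let $\Gamma_j$ be its preimage in $\Delta_j$.

For any group $\Delta$, residually finite or not, an open subgroup of $\widehat\Delta$ is the profinite completion of its preimage in $\Delta$. Hence $\widehat\Gamma_j\cong U$ for all $j$. Since $\Gamma_j$ has finite index in $\Delta_j$, the $\Gamma_j$ are pairwise non-commensurable cocompact lattices in $G$. ∎

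## 5. Proof of Proposition 2

Most of our seeds are of the following kind. Let $\mathfrak h$ be split over $\mathbb Q$, with Chevalley generators $e_i,f_i$ and simple roots $\alpha_i$. Any integers $k_i$ define a *split seed* by
$$\theta e_i=-f_i,\qquad\theta f_i=-e_i,\qquad\lambda(t)e_i=t^{k_i}e_i,\qquad\lambda(t)f_i=t^{-k_i}f_i .$$

For $\mathbf H=\mathrm{SL}_m$, we have $\theta(g)=(g^{\mathsf T})^{-1}$, and $\lambda(a)$ is conjugation by a diagonal matrix $D$ over $F$. So $\mathbf H_{d,a}$ is the special unitary group defined by $gD\bar g^{\mathsf T}=D$. Consequently, **every split seed whose type is not $A_1$, $A_2$, $D_4$ or $E_6$ satisfies (c).**

### Case 1: $\mathfrak g=\mathfrak{so}(p,q)$ or $\mathfrak{so}_{p+q}(\mathbb C)$, with $p,q\ge2$ and $p+q=2m\ge8$

Take $\ell=3$. Choose $c\in\{1,2\}$ with $c\equiv(-1)^m\pmod3$, and let $\mathbf H$ be the spin group of
$$Q=xy+cu_1^2+u_2^2+\dots+u_{p-1}^2-v_1^2-\dots-v_{q-1}^2 .$$
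Let $\theta$ and $\lambda(t)$ be conjugation by the isometries
$$(x,y,u,v)\mapsto(y,x,u,-v)\qquad\text{and}\qquad(x,y,u,v)\mapsto(tx,t^{-1}y,u,v).$$
This is a seed, and it satisfies (b).

The map $\sigma_a$ is conjugation by the semilinear involution
$$(x,y,u,v)\mapsto(a\bar y,\,a^{-1}\bar x,\,\bar u,\,-\bar v).$$
Restricting $Q$ to its fixed space gives
$$\mathbf H_{d,a}=\mathrm{Spin}\,\langle a,-ad,\ c,1,\dots,1,\ -d,\dots,-d\rangle .$$
This proves (c).

The form for $\mathbf H^+$ is $\langle1,1,c,1,\dots,1\rangle$. Over $\mathbb Z_3$ it is unimodular of determinant $(-1)^m$ modulo squares, so it is hyperbolic. The form for $\mathbf H^-$ is therefore Witt equivalent over $\mathbb Q_3$ to $\langle-3,-3,-1,-1\rangle$. This form is anisotropic, because $-3$ is not a norm from $\mathbb Q_3(i)$. So $\mathbf H^+$ and $\mathbf H^-$ have $\mathbb Q_3$-ranks $m$ and $m-2$, which proves (a).

Since $\mathfrak{so}^*(8)\cong\mathfrak{so}(6,2)$, this case contains every higher rank $\mathfrak g$ of type $D_4$.

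### Case 2: $\mathfrak g$ has a compact Cartan subalgebra and is not in Case 1

Take $\ell=\infty$. Choose Chevalley generators $e_i,f_i$ of $\mathfrak g\otimes\mathbb C$ for this Cartan subalgebra, and let $\mathfrak h$ be the split $\mathbb Q$-form they generate. Let $\tau$ be complex conjugation with respect to $\mathfrak g$.

The roots are imaginary on the compact Cartan subalgebra. So $\tau$ negates the coroots $[e_i,f_i]$, and
$$\tau e_i=-c_if_i,\qquad\tau f_i=-\bar c_i^{\,-1}e_i$$
for some $c_i\in\mathbb C^\times$. Applying $\tau$ to $[e_i,f_i]$ shows that $c_i$ is real. Replacing $(e_i,f_i)$ by $(re_i,r^{-1}f_i)$ with $r>0$ multiplies $c_i$ by $r^2$. We may therefore assume that $c_i=(-1)^{k_i}$ with $k_i\in\{0,1\}$.

Take the split seed with these $k_i$. For $d=-1$, the antilinear automorphisms $\sigma_{-1}$ and $\tau$ agree on the generators. Thus $\mathbf H_{-1,-1}(\mathbb R)$ has Lie algebra $\mathfrak g$. By Lemma 1(2) with $z=\sqrt3$, so does $\mathbf H^-(\mathbb R)$. This proves (b), and (a) follows because $\mathbf H^+(\mathbb R)$ is compact.

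The type is neither $D_4$ nor $E_6$. In type $A$ we have $\mathfrak g=\mathfrak{su}(p,q)$ with $p,q\ge2$, which excludes $A_1$ and $A_2$. So (c) holds.

### Case 3: all remaining $\mathfrak g$

By Cartan's classification [Kn, Chapter VI], the simple real Lie algebras without a compact Cartan subalgebra are the complex ones, $\mathfrak{sl}_m(\mathbb R)$ for $m\ge3$, $\mathfrak{sl}_m(\mathbb H)$ for $m\ge2$, $\mathfrak{so}(p,q)$ with $p,q$ odd, and two forms of $E_6$.

So what remains is $\mathfrak{sl}_{2m}(\mathbb R)$ and the complex algebras of types $A_{2m-1}$, $B_m$, $C_m$ and $E_7$, where $m\ge2$. In each case $\mathfrak g$ is $\mathfrak h\otimes\mathbb R$ or $\mathfrak h\otimes\mathbb C$ with $\mathfrak h$ split. Take $\ell=3$. Every split seed on $\mathfrak h$ satisfies (b) and (c), and we choose the $k_i$ to obtain (a).

Let $V$ be the following absolutely irreducible representation of $\mathfrak h$ over $\mathbb Q$.

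| Type | $A_{2m-1}$ | $B_m$ | $C_m$ | $E_7$ |
|---|---|---|---|---|
| $V$ | $\bigwedge^m\mathbb Q^{2m}$ | spin | standard | $56$-dimensional |

Its highest weight $\mu$ is fixed by all diagram automorphisms. Hence, over any field $K\supset\mathbb Q$, every automorphism of $\mathfrak h\otimes K$ is induced by conjugation in $\mathrm{GL}(V\otimes K)$.

Moreover, $2\mu$ lies in the root lattice and $\mu$ does not. So some simple root $\alpha_s$ has odd coefficient in $2\mu$. Put $k_s=1$ and $k_i=0$ for $i\ne s$. The element $h$ of the Cartan subalgebra defined by $\alpha_i(h)=k_i$ then has all its eigenvalues on $V$ in $\frac12+\mathbb Z$.

Let $L(t)$ act as $t^{r+1/2}$ on the $r$-eigenspace of $h$. Then $L(t)$ induces $\lambda(t)$. Let $T\in\mathrm{GL}(V)$ induce $\theta$. By Schur's lemma, $T^2$ is a scalar $c\in\mathbb Q^\times$. Since $\theta h=-h$, the map $T$ swaps the eigenspaces for $r$ and $-r$, so
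$$TL(t)T^{-1}=t\,L(t)^{-1}.$$

Now let $K=\mathbb Q_3(i)$ and $a\in\mathbb Q_3^\times$. The semilinear map $J_a(v)=L(a)T\bar v$ of $V\otimes K$ induces $\sigma_a$, and
$$J_a^2=L(a)\,T\,L(a)\,T=ac .$$

An isomorphism $\mathbf H^+\cong\mathbf H^-$ over $\mathbb Q_3$ would give an automorphism of $\mathfrak h\otimes K$ conjugating $\sigma_1$ to $\sigma_{-3}$. Let $P\in\mathrm{GL}(V\otimes K)$ induce it. By Schur's lemma, $J_{-3}=z\,PJ_1P^{-1}$ for some $z\in K^\times$. Squaring gives $-3c=z\bar z\,c$. This is impossible because $-3$ is not a norm, so (a) holds. ∎

This completes the proof of Theorem A.

## Appendix. The three complex exceptions

**Theorem B** ([KK1, Theorem 1.2]). *Let $G$ be a connected simple complex Lie group of type $E_8$, $F_4$ or $G_2$. If $\Gamma_1,\Gamma_2\subset G$ are lattices whose profinite completions have isomorphic open subgroups, then $\Gamma_1$ and $\Gamma_2$ are commensurable.*

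We follow the outline of [KK1], but prove directly the two results quoted there: that the fields of definition are arithmetically equivalent (due to Kammeyer), and that they are then isomorphic (due to [CHLR], from which we take the use of transpositions).

*Proof.* By arithmeticity [M, Theorem IX.1.11], $\Gamma_j$ is commensurable with an arithmetic subgroup of an $F_j$-group $\mathbf G_j$ of the type of $G$. Here $F_j$ has exactly one complex place, and $\mathbf G_j$ is compact at all real places.

In these types $\mathbf G_j$ is simply connected and equals its own automorphism group. The Hasse principle [PR, Theorem 6.6] says that $H^1(F_j,\mathbf G_j)\to\prod_{v\mid\infty}H^1(F_{j,v},\mathbf G_j)$ is injective. So $\mathbf G_j$ is determined by $F_j$, and it suffices to prove $F_1\cong F_2$.

*The fields have the same permutation character.* By (T3), there is an isomorphism $\varphi$ between compact open subgroups of the two finite adelic groups. We may take its source to be a product $U=\prod_pU_p$ over the rational primes. Let $\varphi_p$ be the $p$-component of $\varphi$.

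For $q\ne p$, the group $\varphi_p(U_q)$ is virtually pro-$p$ and virtually pro-$q$, so it is finite. It is normalised by the open group $\varphi_p(U)$, and hence centralised by an open subgroup. It is therefore central, and so trivial. Thus $\varphi_p(U_p)=\varphi_p(U)$ is open.

It follows that $\operatorname{Lie}(\mathbf G_1)\otimes_{\mathbb Q}\mathbb Q_p$ surjects onto $\operatorname{Lie}(\mathbf G_2)\otimes_{\mathbb Q}\mathbb Q_p$, and by symmetry they are isomorphic. Counting simple factors of dimension $\dim_{\mathbb C}G$ shows that $F_1$ and $F_2$ have equally many places with completion $\mathbb Q_p$.

Let $\Omega$ be the Galois group of the compositum of the normal closures of $F_1$ and $F_2$, and put $X_j=\operatorname{Hom}(F_j,\mathbb C)$. Chebotarev's theorem now gives $\mathbb Q[X_1]\cong\mathbb Q[X_2]$ as representations of $\Omega$. In particular, both are faithful.

*The fields are isomorphic.* Complex conjugation $c$ acts as a transposition on each $X_j$. Let $x\in X_1$ be moved by $c$, and let $S$ be its stabiliser. Let $C$ be the set of conjugates of $c$ that move $x$. Then $S$ normalises $C$.

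If $C=\{c\}$, then $S$ fixes $x-cx$. So it fixes the $(-1)$-eigenline of $c$ pointwise, and hence fixes both points of $X_2$ moved by $c$.

If $|C|\ge2$, the action on $X_1$ shows that no two members of $C$ commute and that their $(-1)$-eigenlines are linearly independent. Regard these transpositions as edges on $X_2$. The edges meet pairwise and contain no triangle. They therefore have a unique common vertex, and $S$ fixes it.

In both cases $S$ fixes a point of $X_2$, so $F_2$ embeds in $F_1$. The degrees are equal, so $F_1\cong F_2$. ∎
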